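\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ucp}{\stackrel{ucp}{\rightarrow}}
\newcommand{\pn}{\stackrel{\mathbb P}{\rightarrow}}
\newcommand{\stab}{\stackrel{d_{st}}{\rightarrow}}
\newcommand{\schw}{\stackrel{d}{\rightarrow}}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A short proof of the limit theorems for path-dependent functionals of continuous It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ranges and local averages of an It\^o semimartingale depend on its whole path between two sampling times. Duembgen and Podolskij obtained a law of large numbers and a stable central limit theorem for general statistics of this type. We give a short proof of both theorems, under weaker assumptions. One exact identity splits the normalised error into a martingale and an average. The martingale is reduced to Donsker's theorem. The average is a second instance of the law of large numbers, and its limit is the asymptotic bias. No general stable limit theorem and no martingale representation is used. As an example, the same proof is applied to realised ranges.
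\end{abstract}

\end{frontmatter}

\section{Introduction}

Much of the statistical theory of high frequency data concerns continuous It\^o semimartingales
\begin{align}\label{model}
X_t=X_0+\int_0^t\mu_s\dd s+\int_0^t\sigma_s\dd W_s,
\end{align}
sampled on a grid whose mesh $\Delta_n$ tends to zero. The volatility $\sigma$ is usually estimated by averaging a function of the normalised increments of $X$. Limit theorems for such averages go back to Jacod \cite{jacod94} and were developed in \cite{bgjps06,jacod08}. For a test function that is not even, the central limit theorem has a bias, which was found by Kinnebrock and Podolskij \cite{kp08}. The book \cite{jp12} and the survey \cite{pv10} give accounts of this theory.

Some statistics, such as the realised range \cite{cp07,cp12}, involve the path of $X$ over each sampling interval. Duembgen and Podolskij \cite{dp14} therefore studied
\begin{align}\label{statistic}
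V(X,g)^n_t&:=\Delta_n\sum_{i=1}^{\lfloor t/\Delta_n\rfloor}g\big(\Delta_n^{-\frac12}d_i^n(X)\big),\\
d_i^n(X)&:=\big\{X_{(i-1+s)\Delta_n}-X_{(i-1)\Delta_n}\big\}_{s\in[0,1]},\nonumber
\end{align}
for a functional $g$ on $C([0,1])$. Their main result is a stable central limit theorem for $V(X,g)^n$, accompanied by a law of large numbers. Their proof, the only one known to us, follows the scheme used for increments. The error is written as a leading martingale and four remainders, and two of the remainders are each cut into three further pieces. The leading term is treated with Jacod's stable limit theorem \cite[Theorem IX.7.28]{JS}, whose hypotheses are checked with the help of the martingale representation theorem.

Our purpose is to give a simpler proof. It rests on two observations.

First, the centring can be made part of the functional. The error on one sampling interval is then a smooth function of a pair of paths, those of $X$ and $\sigma$, and this pair is a perturbation of order $\Delta_n^{1/2}$ of the pair with constant volatility. One use of the fundamental theorem of calculus gives
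\[
\text{normalised error}=\text{martingale}+\Delta_n\sum_i F(\Theta_i^n)+O(\Delta_n^{1/2}),
\]
where $F$ is a fixed continuous function and $\Theta^n_i$ collects the rescaled paths on the $i$th interval. The last term only accounts for the incomplete final interval. The sum is covered by the lemma which proves the law of large numbers, so the central limit theorem needs no remainder analysis of its own.

Second, the martingale involves the volatility only as a parameter. After rounding in time and space this parameter has finitely many possible paths, and along each of them the summands are independent. Stable convergence thus follows from Donsker's theorem.

The ingredients are known. Freezing the volatility on each sampling interval, the next term of that approximation, and the three-step pattern of the proof of the law of large numbers come from \cite{bgjps06,kp08,dp14}. Freezing on a coarser grid is the blocking technique used for power variations outside the semimartingale setting, see \cite{bcp11,cnp14}. Passing from joint convergence with $W$ to stable convergence is a standard device, cf. \cite{ae78}. What we add is the single identity above and the way in which it lets these tools replace the earlier argument. We do not treat the separate results of \cite[Section 4]{dp14} on ranges of processes with jumps.

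Section 2 contains the two theorems and compares their hypotheses with those of \cite{dp14}. Section 3 gives two examples. All proofs are in Section 4.

\section{Limit Theorems for Continuous It\^o Semimartingales}

Write $\cC=C([0,1])$, with supremum norm $\|\cdot\|$. Let $\mathbf 1\in\cC$ be the constant path, let $\iota(s)=s$, and let $B$ be a standard Brownian motion on $[0,1]$. A map $f$ between normed spaces has polynomial growth if $\|f(x)\|\le C(1+\|x\|^p)$ for some $C,p>0$. Directional derivatives are denoted by $g'_v(x)=\lim_{r\to0}(g(x+rv)-g(x))/r$.

The symbol $\ucp$ means convergence in probability, uniformly on compact time intervals. For c\`adl\`ag processes $Y^n$ on $(\Omega,\mathcal F,\mathbb P)$ and a process $Y$ on an extension of this space, stable convergence $Y^n\stab Y$ in the sense of R\'enyi \cite{renyi63} means that
\begin{align}\label{defstable}
\E[Zf(Y^n)]\to\E[Zf(Y)]
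\end{align}
for all $T>0$, all bounded $\mathcal F$-measurable $Z$ and all bounded continuous $f$ on the Skorokhod space $\mathbb D([0,T],\R)$. It suffices to check this for Lipschitz $f$, and such $f$ are also Lipschitz for the uniform norm. Our limits are continuous, so \eqref{defstable} extends to all bounded measurable $f$ that are continuous for the uniform norm. We will use the elementary fact that, for continuous limits, $Y^n\stab Y$ and $A^n\ucp A$ imply $Y^n+A^n\stab Y+A$; see \cite[(2.2.5)]{jp12}.

\subsection{Law of Large Numbers}

The filtered space $(\Omega,\mathcal F,\mathbb F=(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfies the usual conditions, and $W$ is an $\mathbb F$-Brownian motion. We call a process \textit{admissible} if it is progressively measurable and its paths are bounded on compact intervals. Predictable locally bounded processes and adapted c\`adl\`ag processes are admissible. Let $X$ be given by \eqref{model} with admissible $\mu$ and $\sigma$, and put
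\[
\rho_z(g):=\E[g(zB)],\qquad z\in\R.
\]

\begin{theor}[Law of Large Numbers]\label{thLLN}
If $g:\cC\to\R$ is continuous and has polynomial growth, then
\[
V(X,g)^n_t\ \ucp\ V(X,g)_t:=\int_0^t\rho_{\sigma_s}(g)\dd s .
\]
\end{theor}

\begin{remark}
This contains \cite[Theorem 2.1]{dp14}, where $g$ is in addition uniformly continuous on balls and $\sigma$ is c\`adl\`ag.
\end{remark}

\subsection{Central Limit Theorem}

For the fluctuations we require the volatility to have the form
\begin{align}\label{vol}
\sigma_t=\sigma_0+\int_0^t\tilde\mu_s\dd s+\int_0^t\tilde\sigma_s\dd W_s+\int_0^t\tilde v_s\dd V_s,
\end{align}
where $\tilde\mu,\tilde\sigma,\tilde v$ are admissible and $V$ is an $\mathbb F$-Brownian motion independent of $W$.

\begin{theor}[Central Limit Theorem]\label{thCLT}
Assume \eqref{vol}, and let $g$ be as in Theorem \ref{thLLN}. Suppose that $g'_v(x)$ exists for all $x,v\in\cC$ and that
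\begin{enumerate}
\item[(a)] $x\mapsto g'_v(x)$ is continuous for each $v$;
\item[(b)] $|g'_v(x)|\le C(1+\|x\|^p)$ for some $C,p>0$, all $x$ and all $\|v\|\le1$.
\end{enumerate}
Then
\begin{align}\label{CLT}
\Delta_n^{-\frac12}\big(V(X,g)^n-V(X,g)\big)\ \stab\ \int_0^\cdot u^1_s\dd s+\int_0^\cdot u^2_s\dd W_s+\int_0^\cdot u^3_s\dd W'_s .
\end{align}
Here $W'$ is a Brownian motion on an extension, independent of $\mathcal F$, and
\begin{align*}
u^1_s&=\mu_s\,\rho^{(2)}_{\sigma_s}(g')+\tfrac12\tilde\sigma_s\big(\rho^{(3)}_{\sigma_s}(g')-\rho^{(2)}_{\sigma_s}(g')\big),\\
u^2_s&=\rho^{(1)}_{\sigma_s}(g),\\
u^3_s&=\sqrt{\rho_{\sigma_s}(g^2)-\rho_{\sigma_s}(g)^2-\rho^{(1)}_{\sigma_s}(g)^2},
\end{align*}
with
\[
\rho^{(1)}_z(g)=\E[g(zB)B(1)],\qquad \rho^{(2)}_z(g')=\E[g'_\iota(zB)],\qquad \rho^{(3)}_z(g')=\E[g'_{B^2}(zB)].
\]
\end{theor}

\begin{remark}
This contains \cite[Theorem 2.2]{dp14}. Condition (b) is condition (iii) there. Condition (a) is implied by condition (ii) there, which asks for uniform continuity on balls, uniformly in $\|v\|\le 1$. As in \cite{dp14}, $g$ need not be even, $\sigma$ may vanish, and $\mathcal F$ may be larger than the $\sigma$-field generated by $W$ and $V$.
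\end{remark}

\begin{remark}
The proof in \cite{dp14} approximates $\mu$ by its values at the grid points. This tacitly requires some regularity of $\mu$ in time, since those values can be changed without changing $X$. We use averages over the preceding interval, as in the usual construction of the It\^o integral. No regularity of $\mu,\tilde\mu,\tilde\sigma,\tilde v$ is then needed.
\end{remark}

\section{Examples and Applications}

Both examples appear in \cite{dp14} in some form. The second shows that the proof tolerates functionals which are differentiable only at typical Brownian paths.

\paragraph{Example 1}
Let $f\in C^1(\R)$ have a derivative of polynomial growth, let $\nu$ be a finite measure on $[0,1]$, and put $g(x)=f(\int x\dd\nu)$. Then $g'_v(x)=f'(\int x\dd\nu)\int v\dd\nu$, and Theorem \ref{thCLT} applies. Lebesgue measure gives local averages, and $\nu=\delta_1$ gives functions of increments as in \cite{kp08}. For instance, $g(x)=x(1)^3$ yields
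\[
u^1=3\sigma^2(\mu+\tilde\sigma),\qquad u^2=3\sigma^3,\qquad u^3=\sqrt6\,|\sigma|^3 .
\]

\paragraph{Example 2}
Let $R(x)=\max x-\min x$ and $g=f\circ R$, where $f$ is as in Example 1 and $f'(0)=0$. This includes $f(y)=|y|^p$ with $p>1$. Although $g$ is not differentiable in general, under \eqref{vol} the convergence \eqref{CLT} holds with $u^1=u^2=0$. We verify this at the end of Section 4. For these $f$, the assumption in \cite[Example 3]{dp14} that $\sigma$ does not vanish can thus be dropped.

\section{Proofs}

Fix $T>0$. We may suppose that $\mu,\sigma,\tilde\mu,\tilde\sigma,\tilde v$ are bounded. Indeed, let $T_\ell$ be the first time at which one of them exceeds $\ell$ in modulus. In Theorem \ref{thLLN} multiply $\mu$ and $\sigma$ by $1_{[0,T_\ell)}$. In Theorem \ref{thCLT} multiply $\mu,\tilde\mu,\tilde\sigma,\tilde v$ by $1_{[0,T_\ell)}$ and $\sigma_0$ by $1_{\{T_\ell>0\}}$. Nothing changes up to time $T$ on the event $\{T_\ell>T\}$, whose probability tends to one as $\ell\to\infty$.

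We mostly suppress the index $n$. We write $\eps=\Delta_n^{1/2}$ and $t_i=i\Delta_n$, and $\sum_i$ stands for $\sum_{i=1}^{\lfloor t/\Delta_n\rfloor}$, viewed as a process in $t\in[0,T]$. Constants $C$ do not depend on $i$ or $n$. For a process $H$ put
\[
H^{[i]}(s)=H_{t_{i-1}+s\Delta_n}\quad(0\le s\le1),\qquad D_iH=\eps^{-1}d^n_i(H).
\]
Then $B_i:=D_iW$ is a standard Brownian motion for the filtration $(\mathcal F_{t_{i-1}+s\Delta_n})_{s\in[0,1]}$, and
\begin{align}\label{DX}
D_iX=\eps\int_0^\cdot\mu^{[i]}\dd s+\int_0^\cdot\sigma^{[i]}\dd B_i .
\end{align}

It is convenient to look at a sampling interval chosen at random. Let $\tau$ be uniform on $(0,T]$ and independent of $\mathcal F$, and let $I=\lceil\tau/\Delta_n\rceil$. For a bounded admissible $\R^d$-valued process $c$, extended by zero to negative times, set
\[
\bar c_i=\frac1{\Delta_n}\int_{t_{i-2}}^{t_{i-1}}c_s\dd s,\qquad \delta_i(c)=\E\int_0^1|c^{[i]}(s)-\bar c_i|^2\dd s .
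\]
The variable $\bar c_i$ is $\mathcal F_{t_{i-1}}$-measurable. Almost surely $\tau$ is a Lebesgue point of the path of $c$, and $[t_{I-2},t_I]$ lies within distance $2\Delta_n$ of $\tau$. Together with bounded convergence this gives
\begin{align}\label{leb}
\bar c_I\to c_\tau\quad\text{a.s.},\qquad \E[\delta_I(c)]\to0 .
\end{align}

The following law of large numbers serves for both theorems. In it, $\xi_i$ is a random element of a separable Banach space $\mathcal E_0$ which is $\mathcal F_{t_i}$-measurable and independent of $\mathcal F_{t_{i-1}}$. For all $i$ and $n$ it has the law of a fixed $\xi$, whose norm has moments of all orders.

\begin{lemma}\label{lemAv}
Let $\mathcal E$ be a separable Banach space, and let $\Phi:\R^d\times\mathcal E_0\to\mathcal E$ be continuous with polynomial growth. Let $\Theta_i$ be random elements of $\mathcal E$ such that
\begin{align}\label{hyp}
\sup_{i,n}\E\|\Theta_i\|^q<\infty\quad\text{for all }q\ge1,\qquad \Theta_I-\Phi(\bar c_I,\xi_I)\pn0 .
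\end{align}
Let $F:\mathcal E\to\R$ be a Borel function of polynomial growth which is continuous, or merely almost surely continuous at $\Phi(\gamma,\xi)$ for each $\gamma\in\R^d$. Then
\[
\Delta_n\sum_iF(\Theta_i)\ \ucp\ \int_0^t\bar F(c_s)\dd s,\qquad\text{where }\bar F(\gamma)=\E[F(\Phi(\gamma,\xi))].
\]
\end{lemma}

\begin{proof}
Put $\hat\Theta_i=\Phi(\bar c_i,\xi_i)$. The variable $\xi_I$ has the law of $\xi$ and is independent of $\bar c_I$. By \eqref{leb}, $\hat\Theta_I\schw\Theta:=\Phi(c_\tau,\xi)$, with $\xi$ taken independent of $c_\tau$. Hence $(\Theta_I,\hat\Theta_I)\schw(\Theta,\Theta)$, and $F(\Theta_I)-F(\hat\Theta_I)\pn0$ by the continuous mapping theorem. This difference is bounded in $L^2$, so
\[
\E\sup_{t\le T}\Big|\Delta_n\sum_i\big(F(\Theta_i)-F(\hat\Theta_i)\big)\Big|\le T\,\E|F(\Theta_I)-F(\hat\Theta_I)|\to0 .
\]
The variables $F(\hat\Theta_i)-\bar F(\bar c_i)$ are martingale differences with bounded variances, so Doob's inequality gives
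\[
\E\sup_{t\le T}\Big|\Delta_n\sum_i\big(F(\hat\Theta_i)-\bar F(\bar c_i)\big)\Big|^2\le C\Delta_n .
\]
Finally, $\bar F$ is continuous by dominated convergence, and by \eqref{leb}
\[
\E\sup_{t\le T}\Big|\Delta_n\sum_i\bar F(\bar c_i)-\int_0^t\bar F(c_s)\dd s\Big|\le T\,\E|\bar F(\bar c_I)-\bar F(c_\tau)|+C\Delta_n\to0 .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{thLLN}}
Apply Lemma \ref{lemAv} with $c=\sigma$, $\xi_i=B_i$, $\Phi(z,x)=zx$, $\Theta_i=D_iX$ and $F=g$. By \eqref{DX} and the Burkholder-Davis-Gundy inequality, the moments of $\|D_iX\|$ are bounded and $\E\|D_iX-\bar\sigma_iB_i\|^2\le C(\Delta_n+\delta_i(\sigma))$. So \eqref{hyp} follows from \eqref{leb}. \qed

\paragraph{Proof of Theorem \ref{thCLT}}
By (a), the function $r\mapsto g(x+rv)$ is continuously differentiable, so
\begin{align}\label{ftc}
g(x+rv)=g(x)+r\int_0^1g'_v(x+\theta rv)\dd\theta .
\end{align}
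Apply this to the two steps from $x$ to $x+rv$ to $x+rv+rw$, divide by $r$ and let $r\to0$. This shows that $g'_{v+w}=g'_v+g'_w$. Homogeneity is clear, so $g'_v(x)$ is linear in $v$. Now (b) reads $|g'_v(x)|\le C(1+\|x\|^p)\|v\|$, and with (a) it follows that $(x,v)\mapsto g'_v(x)$ is jointly continuous. By \eqref{ftc} and dominated convergence, $\rho(z):=\rho_z(g)$ has the continuous derivative $\rho'(z)=\E[g'_B(zB)]$, which has polynomial growth.

We absorb the centring into the functional by defining, for $(x,y),(v,w)\in\cC^2$,
\[
G(x,y)=g(x)-\int_0^1\rho(y(s))\dd s,\qquad G'_{(v,w)}(x,y)=g'_v(x)-\int_0^1\rho'(y(s))w(s)\dd s .
\]
For $r\in\R$ and $P,Q\in\cC^2$ we then have
\begin{align}\label{Fdef}
G(P+rQ)=G(P)+rF(r,P,Q),\qquad F(r,P,Q):=\int_0^1G'_Q(P+\theta rQ)\dd\theta .
\end{align}
The function $F$ is continuous on $\R\times\cC^2\times\cC^2$ and has polynomial growth.

Put $\tilde B_i=D_iV$ and
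\begin{align}\label{SY}
\begin{split}
S_i&:=D_i\sigma=\eps\int_0^\cdot\tilde\mu^{[i]}\dd s+\int_0^\cdot\tilde\sigma^{[i]}\dd B_i+\int_0^\cdot\tilde v^{[i]}\dd\tilde B_i,\\
Y_i&:=\int_0^\cdot\mu^{[i]}\dd s+\int_0^\cdot S_i\dd B_i .
\end{split}
\end{align}
Since $\sigma^{[i]}=\sigma_{t_{i-1}}\mathbf 1+\eps S_i$, formula \eqref{DX} says that
\[
(D_iX,\sigma^{[i]})=P_i+\eps Q_i,\qquad P_i:=\sigma_{t_{i-1}}(B_i,\mathbf 1),\quad Q_i:=(Y_i,S_i).
\]
The $i$th sampling interval contributes exactly $\Delta_nG(D_iX,\sigma^{[i]})$ to $V(X,g)^n-V(X,g)$. Therefore \eqref{Fdef} gives
\begin{align}\label{key}
\frac{V(X,g)^n_t-V(X,g)_t}{\eps}=\eps\sum_iG(P_i)+\Delta_n\sum_iF(\eps,P_i,Q_i)-\frac1\eps\int_{\Delta_n\lfloor t/\Delta_n\rfloor}^t\rho(\sigma_s)\dd s .
\end{align}
The last term is bounded by $C\eps$, so the theorem is a consequence of the next lemma.

\begin{lemma}\label{lemTwo}
The two sums in \eqref{key} satisfy
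\begin{itemize}
\item[(i)] $\Delta_n\sum_iF(\eps,P_i,Q_i)\ \ucp\ \int_0^tu^1_s\dd s$,
\item[(ii)] $\eps\sum_iG(P_i)\ \stab\ \int_0^tu^2_s\dd W_s+\int_0^tu^3_s\dd W'_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We apply Lemma \ref{lemAv} with
\[
\Theta_i=(\eps,P_i,Q_i),\qquad c=(\sigma,\mu,\tilde\sigma,\tilde v),\qquad \xi_i=\Big(B_i,\tilde B_i,\int_0^\cdot\tilde B_i\dd B_i\Big).
\]
As $[W,V]=0$, the pair $(W,V)$ is a planar $\mathbb F$-Brownian motion, so the $\xi_i$ have the required properties. Write $\xi=(B,\tilde B,J)$, and for $\gamma=(z,m,a,b)$ set
\[
\Phi(\gamma,\xi)=\big(0,\,z(B,\mathbf 1),\,(\hat Y,\hat S)\big),\qquad \hat S=aB+b\tilde B,\qquad \hat Y=m\iota+\tfrac a2(B^2-\iota)+bJ .
\]
By It\^o's formula, $\hat Y=m\iota+\int_0^\cdot\hat S\dd B$. Thus the values $\hat S_i,\hat Y_i$ of $\hat S,\hat Y$ at $(\bar c_i,\xi_i)$ are obtained from \eqref{SY} by deleting the term in $\eps$ and replacing the coefficients by their averages. Doob's inequality gives
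\begin{align*}
\E\|S_i-\hat S_i\|^2&\le C\big(\Delta_n+\delta_i(c)\big),\\
\E\|Y_i-\hat Y_i\|^2&\le C\big(\delta_i(c)+\E\|S_i-\hat S_i\|^2\big).
\end{align*}
Also $\sigma_{t_{I-1}}-\bar\sigma_I\to0$ almost surely, because $\sigma$ is continuous. With \eqref{leb} this proves the second part of \eqref{hyp}. The first part follows from the Burkholder-Davis-Gundy inequality, applied to $S_i$ and then to $Y_i$.

It remains to compute
\[
\bar F(\gamma)=\E[g'_{\hat Y}(zB)]-\rho'(z)\int_0^1\E[\hat S(s)]\dd s .
\]
The integral is zero. Changing the sign of $\tilde B$ shows that $(B,J)$ and $(B,-J)$ have the same law, so $\E[g'_J(zB)]=0$. By linearity,
\[
\bar F(\gamma)=m\rho^{(2)}_z(g')+\tfrac a2\big(\rho^{(3)}_z(g')-\rho^{(2)}_z(g')\big),
\]
that is, $\bar F(c_s)=u^1_s$.

\medskip
(ii) We use Donsker's theorem in the following form, a special case of \cite[Theorem 7.1.4]{ek86}. For each $n$ let $\zeta_i$ be independent centred random vectors. Suppose that, for each $t$, $\sum_i\E|\zeta_i|^4\to0$ and $\sum_i\mathrm{Cov}(\zeta_i)\to\int_0^t\Sigma_s\dd s$, with $\Sigma$ bounded and deterministic. Then $\sum_i\zeta_i$ converges in law to the continuous centred Gaussian process with independent increments and covariance $\int_0^t\Sigma_s\dd s$.

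Put $h(z,x)=g(zx)-\rho(z)$, so that $G(P_i)=h(\sigma_{t_{i-1}},B_i)$. Let
\[
\alpha(z)=\E[h(z,B)B(1)],\qquad \beta(z)=\big(\E[h(z,B)^2]-\alpha(z)^2\big)^{1/2}.
\]
These functions are continuous, and $u^2=\alpha(\sigma)$, $u^3=\beta(\sigma)$. For a bounded admissible process $\varphi$ define
\[
M^n(\varphi)_t=\eps\sum_ih(\varphi_{t_{i-1}},B_i),\qquad M(\varphi)_t=\int_0^t\alpha(\varphi_s)\dd W_s+\int_0^t\beta(\varphi_s)\dd W'_s .
\]
Fix a bounded Lipschitz function $f$ on $\mathbb D([0,T],\R)$. We must show, for $\varphi=\sigma$, that
\begin{align}\label{goal}
\E[Zf(M^n(\varphi))]\to\E[Zf(M(\varphi))]\qquad\text{for all bounded $\mathcal F$-measurable }Z .
\end{align}

Suppose first that $\varphi$ is a deterministic step function. The vectors $\eps\,(B_i(1),h(\varphi_{t_{i-1}},B_i))$ are independent and centred. Their fourth moments are $O(\Delta_n^2)$, and their covariance matrices are
\[
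\Delta_n\begin{pmatrix}1&\alpha\\ \alpha&\alpha^2+\beta^2\end{pmatrix}(\varphi_{t_{i-1}}).
\]
Their first coordinates add up to $W_{\Delta_n\lfloor t/\Delta_n\rfloor}$, which tends to $W_t$ uniformly on $[0,T]$. Donsker's theorem therefore gives $(W,M^n(\varphi))\schw(W,M(\varphi))$. This yields the convergence in \eqref{goal} when $Z$ is a bounded continuous function of $(W_t)_{t\le T}$, and then, by approximation in $L^1$, when $Z$ is a bounded measurable function of it. A general $Z$ can be replaced by $\E[Z\,|\,W_t,\,t\le T]$ without changing either side. Indeed, $M^n(\varphi)$ is a function of $(W_t)_{t\le T}$, $M(\varphi)$ is a function of $(W_t,W'_t)_{t\le T}$, and $W'$ is independent of $\mathcal F$.

Next, consider the adapted process
\[
\sigma^k_t=k^{-1}\big\lfloor k\,\sigma_{\lfloor kt\rfloor/k}\big\rfloor,\qquad k\in\mathbb N .
\]
As $\sigma$ is bounded, the path of $\sigma^k$ on $[0,T]$ is one of finitely many step functions $\varphi$. On the event $\{\sigma^k=\varphi\}$ we have $M^n(\sigma^k)=M^n(\varphi)$ and $M(\sigma^k)=M(\varphi)$, the integrals being finite sums. Use the previous case with $Z1_{\{\sigma^k=\varphi\}}$ in place of $Z$ and sum over $\varphi$. This proves \eqref{goal} for $\sigma^k$.

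Finally, $\sigma^k\to\sigma$ uniformly on $[0,T]$, almost surely and boundedly. Hence $M(\sigma^k)\ucp M(\sigma)$. The function $\kappa(z,z')=\E[(h(z,B)-h(z',B))^2]$ is continuous and vanishes on the diagonal. The summands of $M^n(\sigma)-M^n(\sigma^k)$ are martingale differences, so Doob's inequality gives
\[
\sup_n\,\E\sup_{t\le T}\big|M^n(\sigma)_t-M^n(\sigma^k)_t\big|^2\le4T\,\E\sup_{t\le T}\kappa(\sigma_t,\sigma^k_t)\to0\qquad(k\to\infty).
\]
Since $f$ is bounded and Lipschitz, \eqref{goal} passes from $\sigma^k$ to $\sigma$. This proves the lemma, and with it Theorem \ref{thCLT}.
\end{proof}

\paragraph{Proof of the claim in Example 2}
Let $t^+(x)$ and $t^-(x)$ be the first times at which $x$ attains its maximum and its minimum. They are lower semicontinuous in $x$, hence Borel. In place of the derivative use
\[
g'_v(x):=f'(R(x))\,\big(v(t^+(x))-v(t^-(x))\big).
\]
The bracket is a subgradient of the convex function $R$ at $x$, applied to $v$, so \eqref{ftc} remains true. The map $(x,v)\mapsto g'_v(x)$ is linear in $v$ and satisfies (b). It is continuous at $(x,v)$ if $x$ attains each of its extrema only once, and also if $x=0$, because $f'(0)=0$. Almost surely this covers $x=zB$ for all $z$. Hence $\rho$ is again continuously differentiable, and $F$ is almost surely continuous at $\Phi(\gamma,\xi)$, whose first coordinate is $r=0$. This is all that Lemma \ref{lemAv} requires, so the proof above gives \eqref{CLT}. Since $g(-x)=g(x)$ and $g'_v(-x)=-g'_v(x)$, the symmetry of $B$ gives $u^1=u^2=0$. \qed

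\end{document}
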